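# Small eigenvalues of large Hankel matrices without asymptotics of orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_N$ be the smallest eigenvalue of the moment matrix of order $N+1$ of the weight $\exp(-x^\beta)$, $x>0$. We give a short, self-contained proof of the large $N$ formulae for $\lambda_N$ that Chen and Lawrence obtained for $\beta>1/2$, with all constants. The asymptotics of the orthonormal polynomials are not needed. They are replaced by a quadratic estimate for a single Cauchy transform. One argument covers all $\beta\ge1/2$, so it also proves the formula conjectured at the critical point $\beta=1/2$. For $0<\beta<1/2$ we obtain an explicit positive lower bound.

## 1. Introduction.

A weight $w$ on an interval $J$ has moments and Hankel matrices
$$
\mu_k:=\int_J x^kw(x)\,dx,\qquad H_{jk}:=\mu_{j+k},\quad 0\le j,k\le N. \tag{1.1}
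$$
Up to normalisation, the determinant of this matrix is the partition function of a Hermitian random matrix model. We are concerned with its smallest eigenvalue $\lambda_N$. The sign $\simeq$ will join two quantities whose ratio tends to one.

Szegő [1] determined the large $N$ behaviour of $\lambda_N$ for several classical weights. For $e^{-x}$ on $[0,\infty)$ his result, with the constant corrected as in [3], is
$$
\lambda_N\simeq 2^{7/2}\pi^{3/2}e\,N^{1/4}\exp[-4\sqrt N]. \tag{1.2}
$$
Widom and Wilf [2] showed that $\lambda_N\simeq AN^{1/2}B^{-N}$ for weights satisfying Szegő's condition on a bounded interval.

Chen and Lawrence [3] extended (1.2) to $\exp(-x^\beta)$, $\beta>1/2$, with one formula for half-integer $\beta$ and another for the remaining values. They observed that $\lambda_N$ stays away from zero for $\beta<1/2$, a property which characterises indeterminate moment problems [4]. Their conjecture for $\beta=1/2$ was tested numerically in [5]. A factor $x^\alpha$ was included in [6], and exponential weights on the whole line were studied in [7].

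The derivations in [3] and [6] begin with strong asymptotics of the orthonormal polynomials $P_j$, taken from the Coulomb fluid method of [8]. They go on to estimate the Gram matrix of the $P_j$ on the unit circle, choose a trial vector, and sum over $j$. Most of the difficulty lies in the first step. Rigorous results of that kind for exponential weights rest on weighted polynomial approximation [9] or on Riemann–Hilbert analysis [10]. Here, moreover, they are needed at points which approach an end of the support after rescaling.

We dispense with these steps, and show directly that for $w(x)=\exp(-x^\beta)$ and every $\beta\ge1/2$,
$$
\boxed{\;\lambda_N\simeq 8\pi^{3/2}\sqrt{S_N}\;e^{-2S_N}\;} \tag{1.3}
$$
where
$$
S_N:=2\int_0^N\operatorname{arsinh}\frac{1}{\sqrt{Ct^{1/\beta}}}\,dt,\qquad
C:=4\left[\frac{\Gamma^2(\beta)}{\Gamma(2\beta)}\right]^{1/\beta}
=\left[\frac{2\sqrt\pi\,\Gamma(\beta)}{\Gamma(\beta+\frac12)}\right]^{1/\beta}. \tag{1.4}
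$$
The tools are Cauchy's theorem, the Schwarz inequality and dominated convergence. As in [1] and [3], the starting point is the Rayleigh quotient. By Parseval's identity it reads
$$
\frac1{\lambda_N}=\max_p\ \frac1\pi\int_0^\pi|p(e^{i\phi})|^2d\phi , \tag{1.5}
$$
where $p$ runs over the real polynomials of degree at most $N$ with $\int_0^\infty p^2w\,dx=1$. The letter $p$ always denotes such a polynomial.

Several ingredients are borrowed. The concentration of (1.5) at $z=-1$, and division by an analytic function of modulus $w^{-1/2}$, go back to Szegő. Writing an equilibrium potential as an integral of Green functions is standard; see [11]. Passing to a Cauchy transform and moving oscillatory terms off the axis are familiar from the Riemann–Hilbert method, and [12] avoids local parametrices in that method for fixed weights on $[-1,1]$. Inequality (2.13) is due to Fejér and Riesz [13], and we use it in the spirit of Helson and Szegő [14]. What we need of these ideas is proved below. We have not found the resulting estimate (3.11), or a proof of the critical case, in the literature.

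Section 2 constructs a comparison function for the weight and records three facts about analytic functions. Section 3 proves (1.3). In sections 4 and 5 we expand the integral $S_N$, which gives the two formulae of [3] and the conjectured one. Section 6 contains a numerical check.

## 2. The weight $w(x)=\exp[-x^\beta]$, $x\in[0,\infty)$.

Let $\Omega:=\mathbb C\setminus[0,\infty)$, and let $\mathbb H$ be the closed upper half-plane without the origin. Powers and logarithms have their principal values, and values on a cut are limits from above. The upper half of the circle $|z|=\rho$, run from $\rho$ to $-\rho$, is denoted by $T_\rho$. The letter $c$ stands for positive constants depending only on $\beta$. In this section $\beta>0$.

The function
$$
g(z):=2\ln\left(\sqrt{-z}+\sqrt{1-z}\right)
$$
is analytic in $\Omega$ and positive on the negative axis. On $\mathbb H$ it is continuous and equals $2\ln(\sqrt z+\sqrt{z-1})-i\pi$. Its real part $\gamma\ge0$ is the Green function of the complement of $[0,1]$. From $\cosh g=1-2z$ we have
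$$
\cosh\gamma(z)=|z|+|1-z|. \tag{2.1}
$$
Thus $\gamma$ vanishes on $[0,1]$, and $\gamma(z)-\ln|z|$ is bounded for $|z|\ge1$. Also $\gamma(re^{i\theta})$ increases strictly with $\theta\in[0,\pi]$.

Put $M:=N+1$, $b:=CM^{1/\beta}$, and
$$
G(z):=\int_0^M g\!\left(\frac{z}{Ct^{1/\beta}}\right)dt,\qquad E:=e^{G},\qquad S:=G(-1)=S_{N+1}. \tag{2.2}
$$
The function $E$ is analytic in $\Omega$, continuous on $\mathbb H$, bounded near $0$ and positive on the negative axis. Its modulus is at least $1$ and increases with $\arg z$ along each $T_\rho$. For fixed $N$ and $|z|\ge b$, the ratio $|E(z)|/|z|^M$ lies between two positive constants.

A change of variable gives
$$
G(re^{i\theta})=\beta C^{-\beta}r^\beta\int_{r/b}^\infty g(ue^{i\theta})\,u^{-\beta-1}du. \tag{2.3}
$$
Accordingly we set
$$
h(\theta):=\beta C^{-\beta}\int_1^\infty\gamma(ue^{i\theta})\,u^{-\beta-1}du .
$$
This function increases strictly on $[0,\pi]$. Integration by parts and (1.4) show that
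$$
h(0)=C^{-\beta}\int_1^\infty\frac{u^{-\beta}\,du}{\sqrt{u(u-1)}}=\frac12 .
$$
Take $\theta=0$ in (2.3), and note that $\operatorname{Im}G=-\pi M$ on $[b,\infty)$. We find
$$
\begin{aligned}
&|E(x)|^2=e^{x^\beta} &&\text{for } 0<x\le b,\\
&E(x)\text{ is real and } E(x)^2\le e^{x^\beta} &&\text{for } x\ge b.
\end{aligned} \tag{2.4}
$$
For general $\theta$ and $r\le b$, (2.3) gives $\operatorname{Re}G\ge h(\theta)r^\beta$. Hence the function $\Theta(z):=e^{z^\beta}/E(z)^2$, $z\in\mathbb H$, satisfies
$$
|\Theta(re^{i\theta})|\le\exp\left[-(2h(\theta)-1)r^\beta\right]\le1,\qquad r\le b. \tag{2.5}
$$

On $T_b$ we need slightly more than the resulting bound $|1-\Theta|\le2$. We claim that there is a $q<1$, independent of $N$, such that
$$
|1-\Theta|\le2q\quad\text{on }T_b. \tag{2.6}
$$
Define $\psi$ by $M\psi(\theta)=2G(z)-z^\beta+2\pi iM$, where $z=be^{i\theta}$, so that $\Theta(z)=e^{-M\psi(\theta)}$. By (2.3), $\psi$ is independent of $N$ and $\psi(0)=0$. By (2.5), $\operatorname{Re}\psi>0$ on $(0,\pi]$. Differentiating (2.3) in $r$ gives $zG'(z)=\beta G(z)-\beta Mg(z/b)$, and therefore
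$$
\psi'-i\beta\psi=-2i\beta\left(g(e^{i\theta})+i\pi\right)\simeq4\beta e^{-i\pi/4}\theta^{1/2},\qquad\theta\to0 .
$$
It follows that $\psi\simeq\frac83\beta e^{-i\pi/4}\theta^{3/2}$ as $\theta\to0$. By continuity there is a $\delta>0$ with $\operatorname{Re}\psi\ge\delta|\psi|$ on all of $[0,\pi]$. Where $M|\psi|\le1$ we have $|1-\Theta|\le M|\psi|\le1$, and elsewhere $|1-\Theta|\le1+e^{-\delta}$. This proves (2.6).

The critical value of $\beta$ enters through the fact that $S\to\infty$ exactly when $\beta\ge1/2$. In that case any fixed initial part of the integral (2.2) is negligible compared with $S$. Since $g(z/\tau)/g(-1/\tau)\to\sqrt{-z}$ locally uniformly as $\tau\to\infty$, we obtain
$$
G(z)/S\to\sqrt{-z}\quad\text{locally uniformly in }\Omega,\qquad \beta\ge\tfrac12. \tag{2.7}
$$

We turn to the facts about analytic functions. Call $f$ *admissible* if it is analytic in $\Omega$, real on the negative axis and continuous on $\mathbb H$, with
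$$
f(z)=O(|z|^{-1/4})\ \text{ as }z\to0,\qquad f(z)=O(|z|^{-3/4})\ \text{ as }z\to\infty. \tag{2.8}
$$
These bounds serve only to justify contour deformations, and their constants may depend on $N$. We write
$$
\|f\|^2:=\int_0^\infty|f(x)|^2dx. \tag{2.9}
$$

First, if $f_1$ and $f_2$ are admissible, Cauchy's theorem in the upper half-plane gives
$$
\int_{-\infty}^\infty f_1f_2\,dx=0. \tag{2.10}
$$

Second, if $f$ is admissible, Cauchy's formula in $\Omega$ gives
$$
f(z)=\frac1\pi\int_0^\infty\frac{\operatorname{Im}f(x)}{x-z}\,dx. \tag{2.11}
$$
For $\operatorname{Re}z\le0$ we have $|x-z|^2\ge x^2+|z|^2$, so the Schwarz inequality yields
$$
|f(z)|^2\le\frac{\|f\|^2}{2\pi|z|},\qquad\operatorname{Re}z\le0. \tag{2.12}
$$

Third, if $f$ is admissible, then for every $\rho>0$
$$
\int_{T_\rho}|f|^2\,|dz|\le\frac12\|f\|^2. \tag{2.13}
$$
Indeed, $f(z)\overline{f(\rho^2/\bar z)}$ is analytic in the upper half-plane, is $O(|z|^{1/2})$ at $0$, and equals $|f|^2$ on $T_\rho$. There $|dz|=\rho\,dz/(iz)$. By Cauchy's theorem the left side of (2.13) equals
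$$
i\int_{-\rho}^{\rho}f(x)\overline{f(\rho^2/x)}\,\frac\rho x\,dx .
$$
Negative $x$ contribute nothing to the real part. Positive $x$ contribute at most $\frac12\int_0^\rho|f|^2dx+\frac12\int_\rho^\infty|f|^2dx$, which proves (2.13).

Now let $p$ be as in (1.5), and put $F:=p/E$. This function is bounded near $0$ and is $O(1/|z|)$ at infinity, so it is admissible. By (2.4) it is real on the real axis outside $[0,b]$, and $\int_0^b|F|^2dx\le1$. The real part of (2.10) with $f_1=f_2=F$, followed by (2.13), shows that
$$
\|F\|^2\le\int_{-\infty}^{\infty}|F|^2dx=2\int_0^b(\operatorname{Im}F)^2dx\le2,\qquad\int_{T_1}|F|^2|dz|\le1. \tag{2.14}
$$
Since $|E|\le e^S$ on $T_1$, (1.5) already gives, for all $\beta>0$ and all $N$,
$$
\lambda_N\ge\pi e^{-2S_{N+1}}. \tag{2.15}
$$

## 3. $\beta\ge\frac12$.

We first reduce (1.5) to an extremal problem at the single point $-1$. The function
$$
\sigma(\theta):=S^{-1}\operatorname{Re}G(-e^{-i\theta})
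$$
is even, decreases on $[0,\pi]$, and has $\sigma(0)=1$. By (2.7) it tends to $\cos(\theta/2)$ uniformly on $[-1,1]$, together with its derivatives. Hence $\sigma(\theta)\le1-\theta^2/10$ on that interval for large $N$.

The quantity maximised in (1.5) is
$$
\frac1\pi\int_0^\pi|F(-e^{-i\theta})|^2e^{2S\sigma(\theta)}d\theta .
$$
By (2.14), the range $[1,\pi]$ contributes at most $e^{9S/5}$. By (2.12) and (2.14), $F$ is bounded on compact subsets of $\operatorname{Re}z<0$, uniformly in $p$ and $N$. The same is then true of $F'$, so on $[0,1]$ we have $|F(-e^{-i\theta})|^2=F(-1)^2+O(\theta)$ uniformly. The error term contributes $O(e^{2S}/S)$. Finally, the substitution $\theta=s/\sqrt S$ and dominated convergence give
$$
\sqrt S\int_0^1e^{2S(\sigma(\theta)-1)}d\theta\to\int_0^\infty e^{-s^2/4}ds=\sqrt\pi .
$$
Therefore
$$
\frac1{\lambda_N}=\frac{e^{2S}}{\sqrt{\pi S}}\,\big(\kappa_N+o(1)\big),\qquad\kappa_N:=\max_p\frac{p(-1)^2}{E(-1)^2}. \tag{3.1}
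$$

It remains to show that $\kappa_N\to1/(8\pi)$. Both the upper and the lower bound use the functions
$$
v(z):=(-z)^{1/4},\qquad\Phi_0(z):=\frac{v+v^{-1}}{2(1+z)} .
$$
The latter has a simple pole of residue $1$ at $-1$. On the positive axis $\bar v=iv$, and so
$$
\|\Phi_0\|^2=\int_0^\infty\frac{dx}{4\sqrt x\,(1+x)}=\frac\pi4 .
$$
Since $\Phi_0=O(|z|^{-3/4})$ at infinity, we also have
$$
\int_{T_b}|\Phi_0|^2|dz|=O(b^{-1/2}). \tag{3.2}
$$

Both bounds also use the same contour. Take $N$ so large that $b>2$. Let $L$ run from $0$ to $-b$ along the negative axis, except that it passes above $-1$ on the semicircle $|z+1|=\frac12$. The segment $[0,b]$ can be deformed into $L$ followed by $T_b$ reversed, without crossing the pole. By (2.7), $\Theta\to0$ at each fixed non-zero point of $L$.

*The upper bound.* Apply (2.11) at $z=-1$ to the admissible function $\frac12(v+v^{-1})F$. This gives
$$
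\pi F(-1)=\int_0^\infty\operatorname{Im}(F\Phi_0)\,dx=\int_0^bp\,\operatorname{Im}(\Phi_0/E)\,dx+o(1). \tag{3.3}
$$
The error is uniform in $p$, because $\|F\|^2\le2$ and $\int_b^\infty|\Phi_0|^2dx\to0$. Now use the Schwarz inequality, (2.4), and the identity $2(\operatorname{Im}a)^2=|a|^2-\operatorname{Re}a^2$. The square of the last integral in (3.3) is at most
$$
\int_0^be^{x^\beta}\big(\operatorname{Im}(\Phi_0/E)\big)^2dx=\frac12\int_0^b|\Phi_0|^2dx-\frac12\operatorname{Re}\int_0^b\Theta\Phi_0^2\,dx .
$$
Deform the final integral onto $L$ and $T_b$, where $|\Theta|\le1$. The part on $L$ tends to zero by dominated convergence, and the part on $T_b$ by (3.2). Hence
$$
\limsup_{N\to\infty}\kappa_N\le\frac{\|\Phi_0\|^2}{2\pi^2}=\frac1{8\pi}. \tag{3.4}
$$

*The lower bound.* Instead of constructing a trial polynomial, we examine the extremal one. With $P_j$ orthonormal for $w$, let $k(x):=\sum_{j=0}^NP_j(-1)P_j(x)$. Orthonormality alone gives
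$$
\int_0^\infty x^jkw\,dx=(-1)^j\quad(0\le j\le N),\qquad\int_0^\infty k^2w\,dx=\max_p\,p(-1)^2. \tag{3.5}
$$
Consider
$$
R(z):=\frac1{1+z}+\int_0^\infty\frac{k(x)w(x)}{x-z}\,dx
=z^{-M}\left[\frac{(-1)^M}{1+z}+\int_0^\infty\frac{x^Mk(x)w(x)}{x-z}\,dx\right]. \tag{3.6}
$$
The two forms agree by (3.5), since $(1-(x/z)^M)/(x-z)$ is a polynomial of degree $N$ in $x$.

For $\operatorname{Im}z>0$ we may turn the path of integration to the ray $\arg x=-\pi/(4\beta)$. On this ray $w$ still decays, and $|x-z|\ge c(|x|+|z|)$. Thus $R$ is continuous on $\mathbb H\setminus\{-1\}$, is $O(\ln(1/|z|))$ at $0$, and is $O(|z|^{-M-1})$ at infinity. Put
$$
\Phi:=\frac{RE}{E(-1)},\qquad\Psi:=\Phi-\Phi_0 .
$$
The poles at $-1$ cancel, so $\Psi$ is admissible.

On the positive axis $\overline{\Phi_0}=i\chi$, where $\chi:=(v-v^{-1})/(2(1+z))$. The function $\chi$ has no pole and is admissible. By (2.10), $\int_0^\infty\Psi\chi\,dx=-\int_{-\infty}^0\Psi\chi\,dx$ is real. Hence $\operatorname{Re}\int_0^\infty\Psi\overline{\Phi_0}\,dx=0$, that is,
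$$
\|\Phi\|^2=\frac\pi4+\|\Psi\|^2. \tag{3.7}
$$

For $x>0$ we have $\operatorname{Im}R=\pi kw$. From (3.5) and (2.4) we therefore obtain
$$
2\pi^2\kappa_N=\frac2{E(-1)^2}\int_0^\infty e^{x^\beta}(\operatorname{Im}R)^2dx
\ge\frac2{E(-1)^2}\int_0^\infty|E|^2(\operatorname{Im}R)^2dx=\|\Phi\|^2-\operatorname{Re}I, \tag{3.8}
$$
where
$$
I:=\int_0^b\Theta\Phi^2dx+\int_b^\infty\Phi^2dx .
$$
Deform the first integral inside $T_b$ and the second outside it. The result is
$$
I=\int_L\Theta\Phi^2dz+\int_{T_b}(1-\Theta)\Phi^2dz-\int_{-\infty}^{-b}\Phi^2dx. \tag{3.9}
$$

We bound the real part of each term from above. The last term is at most zero, since $\Phi$ is real on the negative axis. The same holds for the part of $L$ from $0$ to $-\frac12$. There $\Phi^2dz\le0$, and $\operatorname{Re}\Theta>0$ because $E>0$ and $|\operatorname{Im}z^\beta|<1$.

On the remaining part $L'$ of $L$ we have $|\Phi|^2\le c(1+\|\Psi\|^2)/|z|$, by (2.12). Also $\int_{L'}|\Theta|\,|dz|/|z|\to0$ by dominated convergence, since (2.5) bounds $|\Theta|$ there by $\exp[-(2h(\pi/2)-1)|z|^\beta]$. So $L'$ contributes $o(1)(1+\|\Psi\|^2)$.

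For the semicircle, (2.6), (2.13) and (3.2) give
$$
\left|\int_{T_b}(1-\Theta)\Phi^2dz\right|\le2q\left(\frac{\|\Psi\|}{\sqrt2}+o(1)\right)^2\le q\|\Psi\|^2+o(1)\left(1+\|\Psi\|^2\right). \tag{3.10}
$$
Inserting these bounds and (3.7) into (3.8), we arrive at
$$
2\pi^2\kappa_N\ge\frac\pi4-o(1)+\big(1-q-o(1)\big)\|\Psi\|^2. \tag{3.11}
$$
Since $q<1$, the last term is non-negative for large $N$, whatever the size of $\Psi$. Together with (3.4), this shows that $\kappa_N\to1/(8\pi)$.

Now $S-S_N\to0$ and $S_N\to\infty$. Therefore (3.1) becomes
$$
\frac{2\pi}{\lambda_N}\simeq\frac{e^{2S_N}}{4\sqrt{\pi S_N}},\qquad\beta\ge\frac12, \tag{3.12}
$$
and (1.3) is proved.

## 4. $\beta\ne n+\frac12$, $n=0,1,2,\dots$

To recover the formulae of [3] we only have to expand $S_N$. With $X:=CN^{1/\beta}$,
$$
S_N=\beta C^{-\beta}\int_{1/X}^\infty g(-u)\,u^{-\beta-1}du. \tag{4.1}
$$
For $0\le u<1$ the series for $\operatorname{arsinh}$ gives
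$$
g(-u)=\frac1{\sqrt\pi}\sum_{r=0}^\infty(-1)^ra_ru^{r+1/2},\qquad a_r:=\frac{\Gamma(r+\frac12)}{(r+\frac12)\,r!}.
$$

Suppose for the moment that $0<\beta<1/2$. If the lower limit in (4.1) is replaced by $0$, integration by parts yields the value
$$
C^{-\beta}\int_0^\infty\frac{u^{-\beta}\,du}{\sqrt{u(1+u)}}=\frac{\Gamma(\frac12-\beta)\Gamma(\frac12+\beta)}{2\pi}=\frac12\sec\pi\beta .
$$
This exceeds every $S_N$, so (2.15) settles the range below the critical point:
$$
\lambda_N\ge\pi e^{-\sec\pi\beta}\quad\text{for all }N,\qquad0<\beta<\tfrac12. \tag{4.2}
$$

Subtracting the integral over $(0,1/X)$ term by term, we find for $X>1$
$$
S_N=\frac12\sec\pi\beta+\frac{C^{-\beta}}{\sqrt\pi}\sum_{r=0}^\infty(-1)^rA_rX^{\beta-r-1/2},\qquad A_r:=\frac{\beta\,a_r}{\beta-r-\frac12}. \tag{4.3}
$$
For fixed $X$, the right sides of (4.1) and (4.3) are meromorphic in $\operatorname{Re}\beta>0$. Hence (4.3) holds for every $\beta>0$ that is not a half-integer.

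Now let $\beta>1/2$. The terms with $r>\beta-\frac12$ have sum $o(1)$, and $S_N\simeq A_0N^{1-\frac1{2\beta}}/\sqrt{\pi C}$. Thus (3.12) reads
$$
\begin{aligned}
\frac{2\pi}{\lambda_N}\simeq{}&\frac14\pi^{-\frac14}C^{\frac14}A_0^{-\frac12}\,e^{\sec\pi\beta}\,N^{-\frac12+\frac1{4\beta}}\\
&\times\exp\left[\frac{2N^{1-\frac1{2\beta}}}{\sqrt{\pi C}}\sum_{r=0}^{\lfloor\beta-\frac12\rfloor}(-1)^r\frac{A_r}{C^r}N^{-\frac r\beta}\right].
\end{aligned} \tag{4.4}
$$

This is formula (3.18) of [3]. The coefficients appear there in the form
$$
a_r+\frac{\Gamma(\frac12-\beta)}{2\Gamma(1-\beta)}\sum_{s=0}^r\frac{\Gamma(s-\frac12)\,\Gamma(1-\beta+r-s)}{s!\,\Gamma(\frac32-\beta+r-s)}, \tag{4.5}
$$
to be read by continuity at integer $\beta$. To identify them with ours, compare the coefficients of $x^r$ in Euler's transformation
$$
\sqrt{1-x}\;{}_2F_1\!\left(1,1-\beta;\tfrac32-\beta;x\right)={}_2F_1\!\left(\tfrac12-\beta,\tfrac12;\tfrac32-\beta;x\right).
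$$
This shows that the second term of (4.5) equals $\Gamma(r+\frac12)/\big(r!\,(\beta-r-\frac12)\big)$, which is $A_r-a_r$.

At $\beta=1$ we have $C=4$ and $A_0=4\sqrt\pi$, and (4.4) reduces to Szegő's formula (1.2).

## 5. $\beta=n+\frac12$, $n=0,1,2,\dots$

These values need no new analysis, since (3.12) applies to them and (4.1) is continuous in $\beta$. Put $\beta=n+\frac12+\eta$ in (4.3), keeping $X$ fixed. Only the secant and the term $r=n$ are singular at $\eta=0$. Their sum is
$$
\frac{(-1)^n}{2\pi\eta}\left[\frac{V(n+\frac12+\eta)}{V(n+\frac12)}-1\right]+O(\eta),\qquad V(\beta):=\beta X^\beta\,\frac{\Gamma(\beta+\frac12)}{\Gamma(\beta)} .
$$
Let $\eta\to0$, and use
$$
\frac{\Gamma'(n+1)}{\Gamma(n+1)}-\frac{\Gamma'(n+\frac12)}{\Gamma(n+\frac12)}=\ln4-\sum_{s=1}^n\frac1{s(2s-1)} .
$$
For $\beta=n+\frac12$ this gives
$$
S_N=\frac{(-1)^n}{2\pi}\ln(4X)+\frac{C^{-\beta}}{\sqrt\pi}\sum_{r=0}^n(-1)^rB_rX^{n-r}+O(1/X), \tag{5.1}
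$$
where
$$
B_r:=A_r\quad(r<n),\qquad B_n:=a_n-\frac{\Gamma(n+\frac12)}{n!}\sum_{s=1}^n\frac1{s(2s-1)}. \tag{5.2}
$$
For $n\ge1$, substitution in (3.12) yields
$$
\begin{aligned}
\frac{2\pi}{\lambda_N}\simeq{}&\frac14\pi^{-\frac14}C^{\frac14}B_0^{-\frac12}\,N^{-\frac12+\frac1{4\beta}}\left(4CN^{\frac1\beta}\right)^{(-1)^n/\pi}\\
&\times\exp\left[\frac{2N^{1-\frac1{2\beta}}}{\sqrt{\pi C}}\sum_{r=0}^{n}(-1)^r\frac{B_r}{C^r}N^{-\frac r\beta}\right].
\end{aligned} \tag{5.3}
$$

This is formula (4.15) of [3]. Written out in gamma functions, the coefficients given there are
$$
a_r-\frac{\Gamma(n+\frac12)}{2\,n!}\,d_{n-r},\qquad d_j:=\sum_{s=\max(1,j)}^n\frac{\Gamma(s-j-\frac12)\,\Gamma(s)}{(s-j)!\,\Gamma(s+\frac12)}. \tag{5.4}
$$
The summand of $d_0$ is $2/(s(2s-1))$, so (5.4) equals $B_n$ when $r=n$. For $j\ge1$, induction on $n\ge j$ gives
$$
d_j=-\frac{2\,n!\,\Gamma(n-j+\frac12)}{j\,(n-j)!\,\Gamma(n+\frac12)},
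$$
the inductive step being the identity $n(n-j-\frac12)-(n-j)(n-\frac12)=-j/2$. So for $r<n$, (5.4) equals $a_r+\Gamma(r+\frac12)/(r!\,(n-r))=A_r$, as required.

There remains the critical point, $n=0$. Here $C=4\pi^2$ and $B_0=2\sqrt\pi$, and (5.1) becomes $S_N=\pi^{-1}\ln(4\pi Ne)+o(1)$. By (3.12),
$$
\lambda_N\simeq\frac{8\pi\sqrt{\ln(4\pi Ne)}}{(4\pi Ne)^{2/\pi}},\qquad\beta=\frac12. \tag{5.5}
$$
This proves the conjecture made in [3] and examined in [5].

## 6. Numerical Results

The proof uses no computation. As a check on the constants, Table 1 compares (1.3) with the eigenvalues reported in [3] for $N=100$. The integral $S_N$ was evaluated from the series (4.3), or from its limit when $\beta$ is a half-integer. The relative difference falls from about 6% at $\beta=1$ to about 2% at $\beta=5/2$.

| $\beta$ | Numerical $\lambda_{100}$, from [3] | Formula (1.3) |
|:---:|:---:|:---:|
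| $1$ | $2.1079\times10^{-15}$ | $2.23\times10^{-15}$ |
| $3/2$ | $6.2353\times10^{-36}$ | $6.50\times10^{-36}$ |
| $7/4$ | $1.6976\times10^{-45}$ | $1.76\times10^{-45}$ |
| $2$ | $3.8907\times10^{-54}$ | $4.02\times10^{-54}$ |
| $5/2$ | $1.2580\times10^{-68}$ | $1.28\times10^{-68}$ |

*Table 1. The smallest eigenvalue at $N=100$.*
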